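\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PS}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

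\begin{document}
\title{\bf INTEGRAL MOTIVES OF UNIRULED 3-FOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Angel and M\"uller-Stach proved that a smooth uniruled complex 3-fold $X$ has a Murre decomposition with rational coefficients. We study which denominators are needed. We construct a self-dual Murre decomposition over $\Z[1/2e]$, where $e$ is an invariant of the Albanese map of $X$, equal to $1$ if $b_1(X)=0$. The factor $2$ can be omitted if the Albanese kernel vanishes. Neither factor can be omitted in general, even in cohomology. Over every surface with $p_g>0$ there are conic bundles for which no odd multiple of the second K\"unneth projector is algebraic, and every prime is needed for some uniruled 3-fold with $b_1=2$. So the optimal coefficient ring is $\Z$ for rationally connected 3-folds, $\Z[1/2]$ for uniruled 3-folds with $b_1=0$, and $\Q$ for all uniruled 3-folds.\\
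{\bf Key Words:} Chow motive, integral coefficients, K\"unneth projector, conic bundle, Brauer group.
\end{abstract}

\section{Introduction}

Varieties are smooth and projective over $\C$ unless we say otherwise. Auxiliary curves and surfaces may be disconnected. Let $R$ be a subring of $\Q$ and write $G_R=G\otimes R$ for an abelian group $G$. We work with contravariant Chow motives with coefficients in $R$. If $\LL$ is the Lefschetz motive and $M(-a)=M\otimes\LL^a$, then
$$\Hom(h(X)(-a),h(Y)(-b))=CH^{\dim X+a-b}(X\times Y)_R,$$
and $CH^j(M)=\Hom(\LL^j,M)$. The transpose of a morphism $u$ is $u^t$. Cohomology has rational coefficients if no others are shown. We denote by $\kappa_i(X)$ the K\"unneth component of the diagonal which projects onto $H^i(X)$. It is the image of an integral class. A class is called {\bf algebraic} if it is the class of a cycle with {\it integer} coefficients.

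\begin{definition}\label{def}
Let $X$ be a 3-fold. A {\bf Murre decomposition over $R$} consists of $p_0,\dots,p_6\in CH^3(X\times X)_R$ with the following properties:\\
(1) $p_j\circ p_i=\delta_{ij}\,p_i$ in $CH^3(X\times X)_R$.\\
(2) $\sum p_i=\Delta$ in $CH^3(X\times X)_R$.\\
(3) The class of $p_i$ is $\kappa_i(X)$.\\
(4) $p_i$ kills $CH^j(X)_\Q$ unless $j\le i\le 2j$.\\
(5) Put $F^k=\bigoplus_{i\le 2j-k}p_iCH^j(X)_\Q$. Then $F^2$ is the kernel of the Abel--Jacobi map and $F^3=0$.\\
(6) $F^1=CH^j_{\rm hom}(X)_\Q$.\\
We write $h^i(X)=(X,p_i)$. The decomposition is {\bf self-dual} if $p_{6-i}=p_i^t$.
\end{definition}

For $R=\Q$ this is the notion used in \cite{AM}. The requirement there that the filtration be independent of choices is made precise in (5) by prescribing the filtration, as in the table of \cite{AM}. We do not claim that all systems of projectors satisfying (1)--(3) give the same filtration.

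Murre constructed rational projectors for surfaces \cite{Mu1} and conjectured their existence in all dimensions \cite{Mu2}. Del Angel and M\"uller-Stach \cite{AM} treated uniruled 3-folds. Nagel and Saito \cite{NS} refined their result for conic bundles. Vial \cite{Vi} added self-duality and extended it to varieties of dimension at most four with a fibration, over a base of dimension at most two, whose general fiber has $CH_0\otimes\Q=\Q$. All these results are over $\Q$.

For other coefficients, Shen \cite{Sh} studied integral decompositions of birational motives and Rosas-Soto \cite{RS} those of \'etale motives. Gorchinskiy \cite{Go} studied integral Chow motives of 3-folds whose $K$-motive is of unit type. Suh \cite{Su} showed that torsion in cohomology can obstruct K\"unneth projectors modulo a prime. We address the following

\medskip\noindent
{\bf Question:} {\sl Does the theorem of \cite{AM} hold over $\Z$? If not, which primes have to be inverted?}
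\medskip

Denominators enter the rational construction in three places: one inverts an intersection matrix, one divides by the degree of a multisection, and one inverts an isogeny to obtain $p_1$. Voisin's theorem on integral Hodge classes \cite{Vo1} removes the first. The second can be reduced to $2$. The third is measured by the following number.

\begin{definition}
For a connected variety $V$ consider the integers $n$ for which there are a curve $\Gamma$, a morphism $g:\Gamma\to V$ and a homomorphism $s:\Alb(V)\to J(\Gamma)$ with $g_*\circ s=n$. They form an ideal, and $e(V)$ is its positive generator.
\end{definition}

The ideal is nonzero by Poincar\'e reducibility applied to a complete intersection curve. Clearly $e(V)=1$ if $b_1(V)=0$. Splittings of this kind also occur in the study of universal zero-cycles \cite{Vo2,Al}.

\begin{thm}\label{A}
Let $X$ be a uniruled 3-fold and $R\subset\Q$ a subring. Assume that $1/2\in R$ or that $\Ker(\alb_X)=0$. Then the following are equivalent:\\
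a) $e(X)$ is invertible in $R$.\\
b) $X$ has a Murre decomposition over $R$ in which $h^1(X)$ is a summand of the motive of a curve.\\
c) $X$ has a self-dual Murre decomposition over $R$ in which $h^1(X)$ is a summand of the motive of a curve and $h^2(X)$ is a summand of the motive of a surface.\\
If a) holds and $H^*(X,R)$ is torsion free, the decomposition in c) can be chosen to satisfy (3)--(6) with $R$ in place of $\Q$.
\end{thm}

Thus every uniruled 3-fold has a self-dual Murre decomposition over $\Z[1/2e(X)]$, and $R=\Q$ gives back the theorem of \cite{AM}. In the torsion free case the Chow groups are as follows, {\it including their torsion}. All entries are to be tensored with $R$.
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
$M$ & $h^0$ & $h^1$ & $h^2$ & $h^3$ & $h^4$ & $h^5$ & $h^6$\\ \hline
$CH^0(M)$ & $\Z$ &0&0&0&0&0&0\\ \hline
$CH^1(M)$ &0& $\Pic^0(X)$ & $\NS(X)$ &0&0&0&0\\ \hline
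$CH^2(M)$ &0&0& $\Ker(\psi)$ & $J^2(X)$ & $H^{2,2}(X,\Z)$ &0&0\\ \hline
$CH^3(M)$ &0&0&0&0& $\Ker(\alb_X)$ & $\Alb(X)$ & $\Z$\\ \hline
\end{tabular}
\end{center}
Here $\psi$ is the Abel--Jacobi map on $CH^2_{\rm hom}(X)$.

By the {\bf base} of $X$ we mean a smooth model of the base of its maximal rationally connected fibration \cite{Ko2}. The condition $\Ker(\alb_X)=0$ implies $h^{2,0}(X)=0$. The converse is Bloch's conjecture for the base. It is known if the base is not a surface of general type \cite{BKL}, and it is the subject of the preprint \cite{OA}. We do not use it.

The next two theorems show that the two remaining denominators are unavoidable, already for property (3).

\begin{thm}\label{B}
Let $S$ be any connected surface with $p_g(S)>0$, $H$ an ample line bundle on $S$ and $m\gg0$. Let $X\subset S\times\PS^2$ be a very general member of $|H^m\boxtimes\cO(2)|$. Then no odd multiple of $\kappa_2(X)$ is algebraic.
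\end{thm}

If $S$ is a K3 surface, this conic bundle is simply connected and has torsion free cohomology, by the Lefschetz theorem.

\begin{thm}\label{Cthm}
For every $n\ge2$ there is a surface $S$ of general type with $\pi_1(S)=\Z^2$ and the following property. If $X$ is any uniruled 3-fold with base $S$ and $\nu\,\kappa_1(X)$ is algebraic, $\nu\in\Z$, then $n$ divides $\nu$.
\end{thm}

\begin{cor}\label{opt}
The smallest subring of $\Q$ over which all 3-folds of a given class have a Murre decomposition is:\\
a) $\Z$, for uniruled 3-folds whose base is a point or a curve;\\
b) $\Z[1/2]$, for uniruled 3-folds with $b_1=0$;\\
c) $\Q$, for all uniruled 3-folds, and already for those with $b_1=2$.
\end{cor}

Two finer questions remain open. We have no criterion that decides, for an individual $X$ with $h^{2,0}>0$, whether $2$ must be inverted. We also do not know whether b) in Theorem \ref{A} implies a) when the condition on $h^1(X)$ is dropped.

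\section{Projectors coming from curves and surfaces}

We first split off the part of $h(X)$ of degree at most $2$ and then use duality. The first lemma provides the orthogonality that we need. Note that the motive of a curve $C$ is a summand of that of the surface $C\times\PS^1$.

\begin{lemma}\label{van}
Let $M$ and $N$ be summands of motives of surfaces, with $H^3(M)=H^4(M)=0$ and $H^0(N)=0$. Then $\Hom(M,N(-1))=0$.
\end{lemma}

\dem Write $M=(D,p)$ and $N=(D',q)$. A morphism is a class $\gamma\in CH^1(D\times D')_R$ with $\gamma=q\gamma p$. It acts as zero on $H^3(D)$, so its component in $\Hom(\Alb D,\Pic^0D')_R$ vanishes. Hence $\gamma$ is a sum of products $\alpha\times\alpha'$ in which one factor has codimension zero. We have $q\circ(\alpha\times\alpha')\circ p=p^t(\alpha)\times q(\alpha')$. This is zero, because $p^t$ kills $CH^0(D)_R$ and $q$ kills $CH^0(D')_R$. \qed

For a summand $M$ of the motive of a variety $V$ of dimension $d$ put $M^\dagger=M^\vee(-d)$. Morphisms $u:M\to h(V)$ and $v:h(V)\to M$ have transposes $u^t:h(V)\to M^\dagger$ and $v^t:M^\dagger\to h(V)$. The correction of $v$ below is the usual one, cf.\ \cite{NS,Vi}.

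\begin{lemma}\label{dual}
Let $d=\dim V\in\{2,3\}$ and let $u:M\to h(V)$ be split injective. Assume that $M$ is a summand of the motive of a variety of dimension $d-1$, and that $H^i(M)=0$ for $i\ge d$. Assume moreover that $1/2\in R$, or that $d=3$ and $M$ is a summand of the motive of a curve. Then $u^tu=0$, and $u$ has a retraction $v$ with $vv^t=0$. In particular $uv$ and $(uv)^t$ are orthogonal projectors.
\end{lemma}

\dem Lemma \ref{van} with $N=M^\vee(1-d)$ gives $u^tu=0$. Let $v$ be any retraction and put $w=vv^t=w^t$. If $d=3$ and $M$ is a summand of $h(C)$ for a curve $C$, then $w\in CH^3(C\times C)_R=0$. If $1/2\in R$, put $v'=v-\frac12wu^t$. Then $v'u=1$ and $v'v'^t=w-\frac12w-\frac12w=0$. \qed

Next comes an integral form of Murre's Picard projector \cite{Mu1}. For a curve $\Gamma$, a point on each component defines $h^1(\Gamma)$ over $\Z$. The ring $\End h^1(\Gamma)=\End(J(\Gamma))_R$ acts faithfully on $H^1(\Gamma)$.

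\begin{lemma}\label{pic}
Let $V$ be a connected variety.\\
a) If $e(V)$ is invertible in $R$, there are a summand $P$ of some $h^1(\Gamma)$ and a split injection $\one\oplus P\to h(V)$ which is bijective on $H^0$ and $H^1$.\\
b) If an endomorphism of $h(V)$ factors through the motive of a curve and is the identity on $H^1(V)$, then $e(V)$ is invertible in $R$.
\end{lemma}

\dem a) Choose $g$ and $s$ with $g_*s=e(V)$. The dual homomorphism $\hat s:\Pic^0\Gamma\to\Pic^0V$ is induced by a divisor on $\Gamma\times V$. Dividing this divisor by $e(V)$ gives $u_1:h^1(\Gamma)\to h(V)$. Let $v_1:h(V)\to h^1(\Gamma)$ be induced by $g^*$. Then $u_1v_1$ is the identity on $H^1(V)$. So $v_1u_1$ is idempotent on $H^1(\Gamma)$, and hence idempotent. Let $P$ be its image. Together with a point of $V$ we obtain morphisms $\one\oplus P\to h(V)\to\one\oplus P$. Their composite has identities on the diagonal, and it is triangular because $CH^0(P)=0$. So it is invertible.

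b) A morphism $h(V)\to h(C)$ is a 1-cycle on $V\times C$. It factors through $g^*$, where $g:\Gamma\to V$ comes from the normalization of its support. Hence the identity of $\Pic^0V$, multiplied by an integer invertible in $R$, factors through $g^*:\Pic^0V\to\Pic^0\Gamma$. Now dualize. \qed

Voisin \cite{Vo1} proved that on a uniruled 3-fold every Hodge class in $H^4(X,\Z)$ is the class of a 1-cycle. This makes the projectors of \cite[Theorem 2.1]{AM} integral. Dual bases are used in the same way in \cite{Go}.

\begin{lemma}\label{tate}
Let $X$ be a uniruled 3-fold and $N=(X,q)$ a summand with $H^2(N)$ of type $(1,1)$. Then there is a split injection $\LL^k\to N$ which is bijective on $H^2$.
\end{lemma}

\dem Choose $D_1,\dots,D_k\in CH^1(N)$ whose classes form a basis of the free $R$-module $qH^2(X,R)/{\rm torsion}$. The coordinates of $q(x)$ in this basis are $R$-linear forms in $x\in H^2(X,R)$. By Poincar\'e duality they are given by Hodge classes in $H^4(X,R)$, hence by 1-cycles $C_1,\dots,C_k$ with coefficients in $R$. The $D_i$ define $\LL^k\to N$. The $C_i$ define a retraction, since $C_i\cdot D_j=\delta_{ij}$. \qed

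\begin{prop}\label{crit}
Let $X$ be a 3-fold and $u:M=\one\oplus P\oplus M_2\to h(X)$ a split injection which is bijective on $H^i$ for $i\le2$. Assume:\\
(i) $P$ is a summand of some $h^1(\Gamma)$, and $M_2$ is a summand of the motive of a surface and has cohomology only in degree $2$;\\
(ii) $1/2\in R$ or $M_2=\LL^k$;\\
(iii) $u^t$ is injective on $CH^3(X)_\Q$.\\
Then $X$ has a self-dual Murre decomposition over $R$ with $h^1(X)\cong P$ and $h^2(X)\cong M_2$. If $H^*(X,R)$ is torsion free, (3)--(6) hold over $R$.
\end{prop}

\dem Take $v$ from Lemma \ref{dual}. The three summands of $M$ split $uv$ as $p_0+p_1+p_2$. Put $p_{6-i}=p_i^t$ for $i\le2$ and $p_3=\Delta-\sum_{i\ne3}p_i$. Then (1)--(3) hold and $p_3=p_3^t$.

Now tensor with $\Q$. We have $u^tp_3=0$, so $p_3$ kills $CH^3(X)_\Q$ by (iii). By the argument of Bloch and Srinivas \cite{BS}, $p_3$ is supported on $D\times X$ for a divisor $D$. By symmetry it is also supported on $X\times D$. Hence $h^3(X)_\Q=N(-1)$, where $N$ is a summand of the motive of a resolution of $D$ and has only $H^1$.

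For any summand $N'$ of the motive of a surface one has $CH^0(N')_\Q=H^0(N')$. Moreover the Abel--Jacobi map identifies the kernel of $CH^1(N')_\Q\to H^2(N')$ with the Jacobian of $H^1(N')$, tensored with $\Q$. Apply this to $h^1$, $h^2$, $h^3(1)$, $h^4(1)$ and $h^5(2)$. The first and last of these are summands of motives of curves, and $CH^3(h^3)_\Q=0$. So $CH^j(h^i)_\Q$ can be nonzero only in three cases:
\begin{itemize}
\item $i=2j$, and the cycle class map is injective on it;
\item $i=2j-1$, and the Abel--Jacobi map is bijective on it;
\item $(i,j)=(2,2)$ or $(4,3)$.
\end{itemize}
In the last case the cycle class and Abel--Jacobi maps vanish, because they commute with correspondences. This proves (4)--(6).

Suppose that $H^*(X,R)$ is torsion free. Then (3) holds over $R$, and torsion cycles are homologically trivial. The Abel--Jacobi map is injective on homologically trivial torsion cycles. This is clear for $j=1$, follows from \cite{Bl,MS} for $j=2$, and is Roitman's theorem \cite{Ro} for $j=3$. For $i\ne2j-1$ the projector $p_i$ kills $J^j(X)_R$, so $CH^j(h^i)$ is torsion free. For $i=2j-1$ the Abel--Jacobi map on $CH^j(h^i)$ has torsion kernel, so it is injective. Hence (4)--(6) hold over $R$. \qed

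The proof also shows that the Picard variety of a resolution of $D$ maps onto $J^2(X)$. For uniruled $X$, this and Voisin's theorem give the table of the introduction.

\begin{cor}\label{rep}
Let $X$ be a uniruled 3-fold with $\Ker(\alb_X)=0$ and $e(X)$ invertible in $R$. Then Proposition \ref{crit} applies to $X$.
\end{cor}

\dem Since $CH_0(X)$ is supported on a curve, $h^{2,0}(X)=0$ by \cite{BS}. Split off $\one\oplus P$ by Lemma \ref{pic} and apply Lemma \ref{tate} to a complement. This gives $u$ with (i) and (ii). The transpose $u^t$ is bijective on $H^5$ and $H^6$. So an element of $CH^3(X)_\Q$ killed by $u^t$ has degree zero and trivial Albanese image, and (iii) follows. \qed

\noindent{\bf Examples:} Suppose that the base $B$ of $X$ is a point or a curve. Then $CH_0(X)=CH_0(B)$ and $\Alb(X)=\Alb(B)$, so $\Ker(\alb_X)=0$. The fibration has a section \cite{GHS}, so $e(X)=1$. Hence all rationally connected 3-folds and all del Pezzo fibrations over curves have a self-dual Murre decomposition over $\Z$.

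\section{Murre decompositions of uniruled 3-folds over $R$}

It remains to treat a uniruled 3-fold $X$ whose base is a surface $S$. Choose a sequence $\sigma:Y\to X$ of blow-ups with smooth centers such that the fibration becomes a morphism $f:Y\to S$. Its generic fiber is a conic. The varieties $X$, $Y$ and $S$ have the same Albanese variety, the same $h^{2,0}$ and the same $CH_0\otimes\Q$. For $L=-K_Y$ we have $f_*L=2[S]$, so the projection formula gives an identity of correspondences
\begin{equation}\label{two}
f_*\circ L\circ f^*=2\Delta_S .
\end{equation}

\begin{lemma}\label{ee}
$e(X)=e(Y)=e(S)$.
\end{lemma}

\dem It suffices to show that every morphism from a curve to $X$ or to $S$ lifts to $Y$. For $X$ this holds because the exceptional divisor of each blow-up is the projectivization of a vector bundle. Let $C\subset S$ be an integral curve with function field $K$. The completed local ring of $S$ along $C$ is $K[[x]]$. By Tsen's theorem, Brauer classes over $K((x^{1/2}))$ are detected by their residues. So the generic fiber of $f$ has a point over $K((x^{1/2}))$. Since $f$ is proper, this point specializes to a $K$-point of $Y$ over the generic point of $C$. \qed

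\begin{prop}\label{conic}
If $2e(X)$ is invertible in $R$, then Proposition \ref{crit} applies to $X$.
\end{prop}

\dem We first work on $Y$. Lemmas \ref{pic} and \ref{dual} give a self-dual decomposition
$$h(S)=\one\oplus P\oplus h^2(S)\oplus P^\dagger\oplus\LL^2 .$$
By (\ref{two}), $f^*$ embeds $\one\oplus P\oplus h^2(S)$ as a summand of $h(Y)$. A complement has no $H^0$ and no $H^1$, and its $H^2$ is of type $(1,1)$. Lemma \ref{tate} therefore gives a split injection
$$u:M=\one\oplus P\oplus M_2\to h(Y),\qquad M_2=h^2(S)\oplus\LL^k,$$
which is bijective on $H^i$ for $i\le2$. One component of $u^t$ is $f_*$ followed by the projection of $h(S)$ with kernel $\one\oplus P$. As $CH^2(\one\oplus P)=0$, the map $u^t$ is injective on $CH^3(Y)_\Q$.

Now we descend to $X$. The blow-up formula, which holds over $\Z$, reads
$$h(Y)=h(X)\oplus\LL^r\oplus U,$$
where $U$ is a sum of motives of the form $h^1(C)(-1)$ and $\LL^2$. By Lemma \ref{van}, $\Hom(M,U)=0$. Let $v$ be a retraction of $u$, and let $\iota$ and $\rho$ be the inclusion of and the projection onto $\LL^r$. The endomorphism $\rho uv\iota$ of $\LL^r$ is the identity on $H^2$, so it is the identity. Thus $\rho u:M\to\LL^r$ is split surjective. It vanishes on $\one\oplus P$, since $\Hom(\one\oplus P,\LL)=0$. Its kernel is therefore
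$$M'=\one\oplus P\oplus M_2',\qquad M_2\cong M_2'\oplus\LL^r .$$
The restriction of $u$ to $M'$ lands in $h(X)$. It is a split injection $u':M'\to h(X)$, bijective on $H^i$ for $i\le2$, and it satisfies (i) and (ii). Finally $u'^t$ is $u^t\sigma^*$ followed by the projection $M^\dagger\to M'^\dagger$. The kernel of this projection is a sum of copies of $\LL^2$, which has no $CH^3$. So (iii) holds. \qed

\noindent{\bf Proof of Theorem \ref{A}.} Clearly c) implies b), and b) implies a) by Lemma \ref{pic}. Assume a). If $\Ker(\alb_X)=0$, use Corollary \ref{rep}. Otherwise the base is a surface and $1/2\in R$, and we use Proposition \ref{conic}. \qed

\section{Conic bundles which need the prime $2$}

We prove Theorem \ref{B}. Topological $K$-theory gives a parity condition on each smooth $\PS^1$-bundle over $S$. A very general conic bundle degenerates, up to birational equivalence, to enough of these bundles, and it inherits all their conditions at once. Degeneration as a source of non-algebraic integral Hodge classes goes back to Koll\'ar \cite{Ko1}. Related integrality obstructions on Severi--Brauer varieties were found by Hotchkiss \cite{Ho}; see also \cite{dJP}.

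Let $T\subset H^2(S,\Z)/{\rm torsion}$ be the orthogonal complement of $\NS(S)$. It is a primitive, nondegenerate sublattice, and $T\neq0$ since $p_g>0$. The Hodge structure $T_\Q$ has no nonzero quotient of type $(1,1)$.

Let $f:X\to S$ be a projective morphism from a possibly singular scheme, and let $\cL$ be a line bundle on $X$. For $\xi$ in the Grothendieck group $G_0(X\times X)$ of coherent sheaves define $c_\xi,d_\xi\in\End(T_\Q)$ by
$$c_\xi(t)\cdot t'=\int_{S\times S}\ch\big((f\times f)_*\xi\big)\cdot(t\otimes t'),\qquad d_\xi=c_{\xi\otimes pr_2^*\cL}-c_\xi .$$

\begin{lemma}\label{cd}
a) For any dense open $U\subset S$, the maps $c_\xi$ and $d_\xi$ depend only on the restrictions of $X$ and $\cL$ to $U$ and of $\xi$ to $U\times U$.\\
b) Let $X$ be a smooth connected 3-fold, $L=c_1(\cL)$ and $\tau=\ch(\xi)\td(X\times X)$. Put $w(t)=pr_{2*}(\tau\cdot pr_1^*f^*t)$. Then
$$c_\xi(t)\cdot t'=\int_Xw(t)\,f^*t',\qquad d_\xi(t)\cdot t'=\int_Xw(t)\,L\,f^*t' .$$
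\end{lemma}

\dem a) Two classes in $G_0(S\times S)$ which agree on $U\times U$ differ by a class supported on $(C\times S)\cup(S\times C)$ for some curve $C\subset S$. Its Chern character pairs to zero with $t\otimes t'$, because $T$ restricts to zero on $C$.

b) Apply Grothendieck--Riemann--Roch to $f\times f$. Since $T$ is orthogonal to all divisors, $\td(S\times S)\cdot(t\otimes t')=t\otimes t'$ and $L^2f^*t'=0$. \qed

\begin{lemma}\label{par}
Let $f:W\to S$ be a smooth $\PS^1$-bundle, $\cL=\omega_{W/S}^{-1}$, and let $B\in H^2(S,\Z)$ satisfy $L\equiv f^*B\pmod 2$. If $\xi\in G_0(W\times W)$ has $d_\xi=0$, then $c_\xi(t)\in T$ and $B\cdot c_\xi(t)$ is even, for all $t\in T$.
\end{lemma}

\dem We have $H^*(W)=f^*H^*(S)\oplus Lf^*H^*(S)$. Each graded component of $t\mapsto w(t)$ has even degree and is a morphism of Hodge structures up to twist. Hence
$$w(t)=f^*t_1+Lf^*t_2\qquad\text{with } t_1,t_2\in T_\Q .$$
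Lemma \ref{cd} gives $d_\xi(t)=2t_1$ and $c_\xi(t)=2t_2$. So $w:=w(t)=Lf^*t_2$ lies in $H^4(W)$, is orthogonal to all divisors, and satisfies $f_*w=c_\xi(t)$.

We claim that $w$ is integral for $t\in T$. By Wu's formula $t^2\equiv t\cdot K_S=0\pmod2$. Let $\theta$ be a topological line bundle with first Chern class $t$. Then $\eta=\theta-1-\frac{t^2}2[\cO_{\rm pt}]$ lies in $K^0_{\rm top}(S)$ and has Chern character $t$. Put
$$\lambda=pr_{2!}(\xi\cdot pr_1^*f^*\eta)\in K^0_{\rm top}(W).$$
The differentiable Riemann--Roch theorem \cite{AH} gives $\ch(\lambda)\td(W)=w$. Since $w\cdot c_1(W)=0$, this means $\ch(\lambda)=w$. So $c_1(\lambda)$ is torsion and $w=-c_2(\lambda)$, which proves the claim.

It follows that $c_\xi(t)=f_*w$ lies in $T$. Pairing $w$ with the integral class $\frac12(L+f^*B)$ gives the integer $\frac12B\cdot c_\xi(t)$. \qed

\begin{lemma}\label{exist}
For every $b\in H^2(S,\Z)$ there are $W$ and $B$ as in Lemma \ref{par} with $B-b\in\NS(S)$.
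\end{lemma}

\dem The image of $b$ under $H^2(S,\mu_2)\to\Br(S)$ has index at most $2$, because period equals index on a complex surface \cite{dJ}. A maximal order in the corresponding quaternion algebra is an Azumaya algebra, as $S$ is a smooth surface. Let $W$ be its Severi--Brauer scheme. By the Kummer sequence, the obstruction $\delta\in H^2(S,\mu_2)$ to lifting $W$ to an $SL_2$-bundle is the reduction of a class $B\in b+\NS(S)$. Topologically $W$ is the sphere bundle of an oriented real bundle $E$ of rank $3$ with $w_2(E)=\delta$. Since $f^*E$ is the sum of $T_{W/S}$ and a trivial line, $L\equiv f^*B\pmod 2$. \qed

\begin{prop}\label{even}
Let $X$ be as in Theorem \ref{B} and $\cL=\cO_{\PS^2}(1)|_X$. If $\xi\in G_0(X\times X)$ has $d_\xi=0$, then $c_\xi(T)\subset2T$.
\end{prop}

\dem Choose generators $b_1,\dots,b_r$ of $H^2(S,\Z)$, and bundles $W_1,\dots,W_r$ for them by Lemma \ref{exist}. The generic fiber of $W_k$ is a plane conic over $\C(S)$. For $m\gg0$ we can clear denominators in its equation, for all $k$ at once. This gives members $X_k$ of $\Sigma=|H^m\boxtimes\cO(2)|$, possibly singular and reducible, such that $(X_k,\cO(1))\cong(W_k,\omega^{-1}_{W_k/S})$ over a dense open $U\subset S$.

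Consider the relative Hilbert scheme of pairs $(X',Z)$ with $X'\in\Sigma$ and $Z\subset X'\times X'$. It has countably many irreducible components, each projective over $\Sigma$. Let $X$ be smooth and outside the images of the components which do not map onto $\Sigma$. Then every subvariety of $X\times X$ deforms, inside $(S\times\PS^2)^2$, to a subscheme of $X_k\times X_k$.

Write $\xi$ as a combination of structure sheaves of subvarieties, and deform these to obtain $\xi_k\in G_0(X_k\times X_k)$. The classes $\xi$ and $\xi_k$ have the same Chern character on $(S\times\PS^2)^2$. By Riemann--Roch they have the same $c$ and $d$. The restriction of $\xi_k$ over $U\times U$ extends to $W_k\times W_k$, and this does not change $c$ and $d$ by Lemma \ref{cd}. Now Lemma \ref{par} shows that, for $t\in T$, the class $c_\xi(t)$ lies in $T$ and has even intersection with every $b_k$. The intersection form of $S$ is unimodular and $T$ is primitive, so $c_\xi(t)\in2T$. \qed

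\noindent{\bf Proof of Theorem \ref{B}.} Suppose that $\nu\kappa_2$ is algebraic. Then its transpose $\nu\kappa_4$ is the class of a cycle $\sum n_iZ_i$. Put $\xi=\sum n_i[\cO_{Z_i}]$, and let $\xi'$ be the transpose of $\nu[\cO_\Delta]-\xi$.

In Lemma \ref{cd} b), only the component of $\tau$ in $H^6(X\times X)$ contributes to $d$. This component is $\nu\kappa_4$ for $\xi$ and $\nu(\Delta-\kappa_2)$ for $\xi'$. Both kill $H^2(X)$, so $d_\xi=d_{\xi'}=0$. By Proposition \ref{even}, $c_\xi$ and $c_{\xi'}$ map $T$ into $2T$.

Over a dense open subset of $S$ we have $Rf_*\cO_X=\cO_S$, so $c_{\cO_\Delta}=1$. Hence $c_{\xi'}$ is the adjoint of $\nu-c_\xi$, and
$$0\equiv\det c_{\xi'}=\det(\nu-c_\xi)\equiv\nu^{{\rm rank}\,T}\pmod 2 .$$
So $\nu$ is even. \qed

\section{Irregular 3-folds which need a given prime}

Theorem \ref{Cthm} will follow from a statement about surfaces.

\begin{prop}\label{surf}
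For every $n\ge2$ there is a surface $S$ with $K_S$ ample and $\pi_1(S)=\Z^2$ such that $\nu\kappa_1(S)$ is algebraic only if $n$ divides $\nu$.
\end{prop}

We degenerate $S$ to a union of three surfaces which map to its Albanese variety through different isogenies. Alexandrou \cite{Al} used the Albanese varieties of the components of a degeneration to obstruct universal zero-cycles. A cycle with class $\nu\kappa_1$ need not factor through a curve, so we need an additional invariant. It will be a Brauer class on the generic fiber.

Let $A=\C/\Lambda$, $\Lambda=\Z\omega_1+\Z\omega_2$, be an elliptic curve without complex multiplication. Put
$$\Lambda_1=\Z\omega_1+n\Z\omega_2,\qquad\Lambda_2=n\Z\omega_1+\Z\omega_2,\qquad\Lambda_3=n^2\Lambda,$$
and let $a_j:A_j=\C/\Lambda_j\to A$ be the natural isogenies. All homomorphisms between these curves are multiplications by rational numbers. Therefore
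\begin{equation}\label{hom}
\Hom(A_i,A)=\Z a_i,\qquad a_j\circ\Hom(A_i,A_j)\subset n\Z a_i\qquad(i=1,2,\ j\ne i).
\end{equation}

Choose a function $g_j$ generating $\C(A_j)$ over $\C(A)$. The image $\Gamma_j\subset A\times\PS^1$ of $(a_j,g_j)$ has normalization $A_j$, and $\Gamma_1\ne\Gamma_2$. In $A\times\PS^1\times\PS^1$ put
$$V_1=pr_{12}^{-1}\Gamma_1,\quad V_2=pr_{12}^{-1}\Gamma_2,\quad V_3=pr_{13}^{-1}\Gamma_3,\quad S_0=V_1+V_2+V_3 .$$
We write $a$ for the projection to $A$ and for all maps it induces. The divisor $S_0$ has degrees $\sum\deg g_j\ge6$, $2n$ and $n^4$ on the three factors, so it is very ample. Fix a pencil through $S_0$ with smooth general member. Its smooth members $S$ have ample canonical class. By the Lefschetz theorem $\pi_1(S)=\Lambda$, so their integral cohomology is torsion free.

Define $\chi\in H^1(A,\Q/\Z)=\Hom(\Lambda,\Q/\Z)$ by $\chi(\omega_1)=1/n^2$ and $\chi(\omega_2)=0$. For a field $K\supset\C$, pull-back gives a map $\chi:A(K)\to H^1(K,\Q/\Z)$. It is induced by the Kummer map for multiplication by $n^2$. So it is a homomorphism, it takes traces to corestrictions, and it kills $A(\C)$ and $a_3A_3(K)$.

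A $K$-point of $\Gamma_j$ is either constant or lies over the generic point. Hence
\begin{equation}\label{lift}
a(V_j(K))\subset a_jA_j(K),\qquad \chi(a(z))=0\ \text{ for }z\in\big(V_1\cap(V_2\cup V_3)\big)(K).
\end{equation}
For the second assertion note that $V_1\cap V_2$ has finite image in $A$.

Suppose that $\nu\kappa_1$ is algebraic for uncountably many members of the pencil. We shall show that $n$ divides $\nu$; then a very general member satisfies Proposition \ref{surf}. By the countability of the components of the Hilbert scheme, $\nu\kappa_3=\nu\kappa_1^t$ is algebraic on the geometric generic fiber. So it is the class of a cycle $Z$ on $S_F\times S_F$, where $F=\C((s))$ and $s$ is a root of the parameter of the pencil at $S_0$.

After extracting a further root, semistable reduction \cite{KKMS} gives a regular projective model $\cY$ of $S_F$ over $\C[[s]]$ which dominates the given family. Its special fiber $D=\bigcup D_\alpha$ is reduced with simple normal crossings, and it maps to $S_0$. Define $\chi_\alpha\in H^1(D_\alpha,\Q/\Z)$ by
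$$\chi_\alpha=a^*\chi\ \text{ if $D_\alpha$ maps into $V_1$},\qquad\chi_\alpha=0\ \text{ otherwise}.$$
By (\ref{lift}) these classes agree on the double curves. For the rest of the proof, cohomology with coefficients in $\Q/\Z$ is \'etale and Tate twists are omitted. We normalize residues by $\partial((s)\cup\gamma)=\gamma$. For residues and purity see \cite{CS}.

\begin{lemma}\label{beta}
There is a class $\beta\in H^2(S_F,\Q/\Z)$ with residue $\chi_\alpha$ along each $D_\alpha$.
\end{lemma}

\dem Consider the exact sequence
$$H^2(S_F,\Q/\Z)\to H^3_D(\cY,\Q/\Z)\to H^3(\cY,\Q/\Z)=H^3(D,\Q/\Z).$$
We must show that the sum of the Gysin images of the $\chi_\alpha$ vanishes in the last group. Since the $\chi_\alpha$ agree on double curves, the restriction of this sum to $D_\alpha$ is $\chi_\alpha\cup c_1(\cO(D)|_{D_\alpha})=0$. So it suffices to show that $H^3(D,\Q/\Z)$ injects into $\bigoplus H^3(D_\alpha,\Q/\Z)$.

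For any coefficients, the Mayer--Vietoris spectral sequence identifies the kernel of this restriction with the cokernel of
$$r:\bigoplus_\alpha H^2(D_\alpha)\to\bigoplus_{\alpha<\alpha'}H^2(D_\alpha\cap D_{\alpha'}).$$
Over $\Q$ this cokernel is ${\rm Gr}^W_2H^3(D)$. By the Clemens--Schmid sequence \cite{Mo}, the kernel of $H^3(D)\to H^3_{\lim}$ has weights at least $3$. The monodromy on $H^3(S)\cong H_1(A)$ is trivial, so $H^3_{\lim}$ is pure of weight $3$. Hence ${\rm Gr}^W_2H^3(D)=0$. Thus $r$ has finite cokernel over $\Z$, and it is surjective with coefficients in $\Q/\Z$. \qed

Let $K\supset\C$ be a field and $w=\sum n_zz$ a zero-cycle on $S_{K((s))}$. The field $E_z$ of a closed point $z$ is a complete discretely valued field. Let $m_z$ be its ramification index over $K((s))$ and $K_z$ its residue field. The point $z$ specializes to $\bar z\in S_0(K_z)$. Put
$$\Phi_j(w)=\sum n_zm_z\,{\rm Tr}_{K_z/K}\,a(\bar z)\ \in A(K),$$
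where the sum is over those $z$ for which $j$ is the least index with $\bar z\in V_j$. By (\ref{lift}), $\Phi_j(w)\in a_jA_j(K)$. The sum $\Phi_1(w)+\Phi_2(w)+\Phi_3(w)$ is the reduction modulo $s$ of the Albanese image of $w$ in $A(K((s)))=A(K[[s]])$. We write
$$\beta(w)=\sum n_z\,{\rm Cor}\,\beta(z)\in H^2(K((s)),\Q/\Z).$$

\begin{lemma}\label{eval}
$\partial\beta(w)=\chi(\Phi_1(w))$ in $H^1(K,\Q/\Z)$.
\end{lemma}

\dem Let $y\in D$ be the point to which $z$ specializes. The classes $\chi_\alpha$ with $y\in D_\alpha$ have a common value at $y$. It extends uniquely to a class $\chi_y$ on the henselization $\cO^h_{\cY,y}$. The class $\beta-(s)\cup\chi_y$ has no residues on this regular local ring. By purity its Brauer class extends over the ring, so it is unramified on $E_z$. Therefore $\partial\beta(z)=m_z\chi_y$ in $H^1(K_z,\Q/\Z)$. By (\ref{lift}) and the definition of the $\chi_\alpha$, this is $m_z\chi(a(\bar z))$ if $\bar z\in V_1$, and zero otherwise. The lemma follows because residues commute with corestriction. \qed

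\noindent{\bf Proof of Proposition \ref{surf}.} The correspondence $Z$ has class $\nu\kappa_3$, and the integral cohomology is torsion free. So $Z^*$ kills $H^2(S_{\bar F},\Q/\Z)$. The field $F$ has cohomological dimension one, and $H^1(S_{\bar F},\Q/\Z)=H^1(A,\Q/\Z)$. The Hochschild--Serre spectral sequence therefore gives
\begin{equation}\label{hs}
Z^*\beta=(s)\cup a^*\chi'\qquad\text{for some }\chi'\in\Hom(\Lambda,\Q/\Z).
\end{equation}

For $i=1,2$ let $K_i=\C(A_i)$, and regard $a_i$ as a point of $A(K_i)$. The $K_i$-point $(a_i,g_i,0)$ lies on $V_i$ and on no other component of $S_0$. It is a smooth point of the fiber of $S_0$ over $a_i$. By Hensel's lemma it lifts to a point $x_i\in S(K_i((s)))$ with $a(x_i)=a_i$. Let $w_i$ be a zero-cycle representing $Z_*x_i$.

The morphism $S_F\to A_F$ induced by $Z$ equals $\nu a$ up to a translation, since $Z$ acts on $H_1$ as $\nu$. Hence
$$\Phi_1(w_i)+\Phi_2(w_i)+\Phi_3(w_i)\equiv\nu a_i\pmod{A(\C)} .$$
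We have $A_j(K_i)=A_j(\C)\oplus\Hom(A_i,A_j)$. So (\ref{hom}) shows that $\Phi_j(w_i)\in n\Z a_i+A(\C)$ for $j\ne i$. It follows that $\Phi_1(w_i)\equiv k_ia_i$ modulo $A(\C)$, with integers
$$k_1\equiv\nu,\qquad k_2\equiv0\pmod n .$$

Now take residues in the identity $(Z^*\beta)(x_i)=\beta(w_i)$. By (\ref{hs}) and Lemma \ref{eval} we get $a_i^*\chi'=k_i\,a_i^*\chi$ in $H^1(K_i,\Q/\Z)$. This group contains $H^1(A_i,\Q/\Z)$, so $\chi'=k_i\chi$ on $\Lambda_i$. Evaluating at $n\omega_1\in\Lambda_1\cap\Lambda_2$ gives $k_1/n=k_2/n$ in $\Q/\Z$. Hence $n$ divides $\nu$. \qed

\noindent{\bf Proof of Theorem \ref{Cthm}.} Take the surface $S$ of Proposition \ref{surf} for $2n$. Let $X$ have base $S$, and choose $\sigma$ and $f$ as in Section 3. If $\nu\kappa_1(X)$ is algebraic, so is its pull-back $\nu\kappa_1(Y)$. By (\ref{two}), so is
$$f_*\circ L\circ\nu\kappa_1(Y)\circ f^*=2\nu\kappa_1(S).$$
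Thus $2n$ divides $2\nu$. \qed

\noindent{\bf Proof of Corollary \ref{opt}.} The stated rings suffice by Theorem \ref{A} and the examples in Section 2. A Murre decomposition over $R$ makes all $\nu\kappa_i$ algebraic for some integer $\nu$ invertible in $R$. So minimality in b) follows from Theorem \ref{B} with $S$ a K3 surface. Minimality in c) follows from Theorem \ref{Cthm} with $n$ prime and $X=S\times\PS^1$. \qed

\end{document}
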